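\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\supp}{{\rm supp}}
\newcommand{\ddc}{{dd^c}}
\newcommand{\dbar}{{\overline\partial}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\FS}{{\rm FS}}
\renewcommand{\Re}{{\rm Re}}
\renewcommand{\Im}{{\rm Im}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Ic}{\mathscr{I}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Xc}{\mathscr{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
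\renewcommand{\P}{\mathbb{P}}

\title{Tangent currents along complex subspaces, beyond the K\"ahler case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a positive closed current on an arbitrary complex manifold has tangent currents along every compact subspace of Fujiki's class. The subspace may be singular and non-reduced. The tangent currents live on the normal cone, are conic, and all have the same class. The theorem holds under a more general condition, which also contains the metric hypotheses of Dinh--Sibony, Vu and Nguy\^en. We then show that some condition is necessary: tangent currents may fail to exist along a smooth hypersurface of a compact complex manifold.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} 32U40, 32U25, 32J27, 32C30

\section{Introduction}

Tangent currents describe the behaviour of a positive closed current in the directions normal to a submanifold. They were introduced by Dinh and Sibony \cite{DS} as the basis of an intersection theory which allows excess dimension. We begin by recalling their main theorem.

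Let $X$ be a complex manifold of dimension $k$ and $V$ a submanifold of dimension $l$. Let $E$ be the normal bundle of $V$, $\overline E=\P(E\oplus\C)$, and $A_\lambda$ the multiplication by $\lambda\in\C^*$ in the fibers. A diffeomorphism $\tau$ between neighbourhoods of $V$ in $X$ and in $E$ is {\it admissible} if it fixes $V$ pointwise and its differential induces the identity of $E$. Consider a positive closed $(p,p)$-current $T$ such that $\supp(T)\cap V$ is compact, and put $q:=k-p$. When $X$ is K\"ahler, Theorems 1.1 and 4.6 of \cite{DS} say that the currents $(A_\lambda)_*\tau_*(T)$ form a relatively compact family as $\lambda\to\infty$. The limits are positive, closed and $\C^*$-invariant, they extend to $\overline E$, and they all have the same cohomology class.

The K\"ahler hypothesis has since been weakened. Vu \cite{Vu} only asks for a Hermitian form $\omega$ on $X$ such that $\ddc\omega^j=0$ on $V$ for $1\leq j\leq q-1$. Nguy\^en \cite{Nguyen} works with a K\"ahler submanifold of any complex manifold, and with currents that satisfy an approximation property. A variant where $\omega$ is defined only on $V$ and satisfies Vu's equations is indicated in Chen--Nguy\^en--Shao \cite[Remark 1.12]{CNS}. In all these results $V$ is smooth and, as soon as $q\geq 2$, it carries a $\ddc$-closed Hermitian form. By Chiose \cite{Chiose}, a compact manifold of Fujiki's class with such a form is K\"ahler. So these results do not apply along a non-projective Moishezon manifold. They also leave open whether a hypothesis on a compact $V$ is needed at all.

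Our purpose is to treat singular subspaces, to cover Fujiki's class, and to answer the last question. A real $(j,j)$-form is called {\it transverse} if it restricts to a positive volume form on every complex tangent $j$-plane.

\begin{definition}\label{def_P}
A complex manifold is {\it pluriclosed up to order $m$} if it carries a smooth transverse $\ddc$-closed $(j,j)$-form for each $1\leq j\leq m$. A reduced complex space $V$ {\it satisfies $(\mathrm P_m)$} if there are closed analytic subsets
$$V=V_0\supset V_1\supset\cdots\supset V_s=\varnothing$$
and proper holomorphic maps $\nu_i:Y_i\to V_i$, $0\leq i<s$, such that $\nu_i$ is an isomorphism over $V_i\setminus V_{i+1}$ and $Y_i$ is an analytic subset of a manifold $N_i$ which is pluriclosed up to order $m$.
\end{definition}

Each of the metric hypotheses recalled above implies $(\mathrm P_{q-1})$. Moreover, $(\mathrm P_m)$ holds for all $m$ if $V$ is an analytic subset of a K\"ahler manifold, a compact space of Fujiki's class, or a compact space of dimension at most 2, see Example \ref{ex_P}.

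Along a singular subspace there is no admissible map. We use instead the deformation to the normal cone, see Fulton \cite[Chapter 5]{Fulton}. Let $\Ic$ be a coherent ideal sheaf on $X$ whose zero set $V$ is nowhere dense. Let $\Sigma:\Xc\to X\times\C$ be the blow-up of the ideal $(\Ic,t)$, where $t$ is the coordinate on $\C$. The fiber of $\Xc$ over $t\neq0$ is a copy of $X$. The fiber over $0$ is the union of the blow-up $\widehat X$ of $X$ along $\Ic$ and of $\overline C:=\Sigma^{-1}(V\times\{0\})$. The latter is the projective completion of the normal cone $C$ of $\Ic$, and we put $H_\infty:=\overline C\setminus C$.

Denote by $T_\lambda$ the copy of $T$ in the fiber $t=1/\lambda$, and by $\widehat T$ the copy of $T_{|X\setminus V}$ in $\widehat X$. We say that two closed currents with compact support in $\overline C$ {\it have the same class} if they agree on every smooth closed form defined near $\overline C$ in $\Xc$. The main result of the paper is the following. It is obtained by combining Proposition \ref{prop_limit}, Theorem \ref{th_conic} and Proposition \ref{prop_smooth}.

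\begin{theorem}\label{th_main}
Let $X$ be any complex manifold and let $\Ic,V$ be as above. Let $T$ be a positive closed current of bidimension $(q,q)$, $q\geq1$, such that $\supp(T)\cap V$ is compact. Assume that $V$ satisfies $(\mathrm P_{q-1})$, for instance that $V$ is compact and of Fujiki's class. Then:
\begin{enumerate}
\item The family $(T_\lambda)_{|\lambda|\geq1}$ is relatively compact and $\widehat T$ has locally finite mass on $\Xc$.
\item Every limit of $T_\lambda$ as $\lambda\to\infty$ has the form $\widehat T+S$, where $S$ is a positive closed current with compact support in $\overline C$ and without mass on $H_\infty$. The current $S$ is $\C^*$-invariant and its restriction to the zero section is $\ind_VT$.
\item All these currents $S$ have the same class.
\end{enumerate}
If $\Ic$ is the ideal of a submanifold, then $\overline C=\overline E$ and, for every admissible $\tau$, the family $(A_\lambda)_*\tau_*(T)$ is relatively compact as $\lambda\to\infty$. Its limits are exactly the currents $S$, and they have the same class in $H^{2p}_c(\overline E,\C)$.
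\end{theorem}

In particular, density currents and density classes exist on every compact manifold of Fujiki's class, see Corollary \ref{cor_density}. Our second result shows that the hypothesis on $V$ cannot be dropped.

\begin{theorem}\label{th_counter}
In each of the following two cases, there are a compact complex manifold $V$ and a positive closed current $T$ of bidimension $(2,2)$ on $X$ which has no tangent current along $V\times\{0\}$:
\begin{enumerate}
\item $\dim V=3$ and $X=V\times\D$;
\item $\dim V=5$ and $X=V\times\P^1$.
\end{enumerate}
More precisely, the mass of $(A_\lambda)_*(T)$ on $V\times\D$ tends to infinity with $\lambda$.
\end{theorem}

In the first case $(k,l,p,q)=(4,3,2,2)$, and each of these four numbers is the smallest possible for a compact submanifold, see Remark \ref{rk_smooth}. In the second case $X$ is compact. We do not claim that $(\mathrm P_{q-1})$ is necessary for each individual $V$. We also do not consider the non-closed currents and the domains with boundary studied in \cite{Nguyen}.

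The core of Theorem \ref{th_main} is a bound for $T\wedge(\omega+\ddc\varphi)^q$, uniform over all quasi-plurisubharmonic (quasi-psh) functions $\varphi$ with at most logarithmic growth along $V$. This class of functions is large enough to allow an induction on $\dim V$. We compare $\varphi$ with a function of the same kind attached to a smaller set, and we control the difference using $\ddc$-closed forms on a resolution of $V$.

Several ingredients have predecessors. Integration by parts against forms which are $\ddc$-closed along $V$ is Vu's idea \cite{Vu}. The functions $\log(|f|^2+r^2)$ serve in Andersson--Samuelsson Kalm--Wulcan--Yger \cite{ASWY} to define Segre numbers of ideals on analytic spaces. Gluing potentials by a maximum, in an induction on analytic subsets, appears in Demailly--P\u aun \cite{DP}. Strict transforms of currents were studied by Alessandrini--Bassanelli \cite{AB} and, on compact K\"ahler manifolds, by Dinh--Sibony \cite{DS07}; M\'eo \cite{Meo} showed that in the local setting they can have infinite mass. Finally, our two theorems parallel known facts on the Monge--Amp\`ere volumes $\int_X(\omega+\ddc\varphi)^k$. These are bounded in Fujiki's class, see Guedj--Lu \cite{GL}, but not in general, see Xia--Zhang \cite{XZ}. Neither fact is used here.

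Section \ref{s_test} introduces the test functions and proves a local estimate. Section \ref{s_mass} contains the mass bound. Tangent currents are constructed in Section \ref{s_tangent}. Section \ref{s_density} gives the application to density currents and the proof of Theorem \ref{th_counter}.

\bigskip\noindent
{\bf Notations.} We write $\ddc=i\partial\dbar$ and fix a Hermitian form $\omega$ on $X$. The unit disc, the unit ball and the upper half-plane are denoted by $\D$, $\B$ and $\H$. The mass of $T$ on a set $L$ is $\|T\|_L:=\int_LT\wedge\omega^q$. Forms and currents on $\Xc$ are defined through local embeddings. The letter $c$ denotes a positive constant which may change from line to line, and $a\lesssim b$ means $a\leq cb$.

\section{Positive currents and spaces of test functions}\label{s_test}

This section collects the local tools. For the standard facts that we recall first, see Demailly \cite[Chapters I and III]{Demailly}.

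As in \cite{DS}, positive currents are strongly positive. Thus a positive current of bidimension $(q,q)$ is the product of its trace measure with a field of $(q,q)$-vectors which is, at almost every point, a convex combination of normalized complex $q$-planes. An inequality between real $(j,j)$-forms means that it holds on every complex $j$-plane. Such inequalities are preserved by holomorphic pull-back and by wedge-product with positive $(1,1)$-forms, and they can be integrated against positive currents.

We use three classical results.
\begin{itemize}
\item (Skoda \cite{Skoda}) If a positive closed current defined outside an analytic set has locally finite mass near that set, its extension by 0 is closed. In particular, $\ind_YT$ is closed when $T$ is positive closed and $Y$ is analytic.
\item (Federer \cite[4.1.15]{Federer}) A closed current of order 0 has the same image under two smooth proper maps which agree on its support. In particular, if it is supported by a submanifold, it is a current on that submanifold.
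\item (Chern--Levine--Nirenberg) If $T$ is positive closed on $U$ and $\varphi$ is smooth with $|\varphi|\leq A$ and $\ddc\varphi\geq-A\omega$, then the mass of $T\wedge((A+1)\omega+\ddc\varphi)^q$ on a compact subset of $U$ is at most $c\|T\|_U$, with $c$ independent of $T$ and $\varphi$.
\end{itemize}

We fix a regularized maximum $\mathrm M(s,t)$. It is smooth, convex and non-decreasing, commutes with the addition of constants, lies between $\max(s,t)$ and $\max(s,t)+1$, and equals $\max(s,t)$ when $|s-t|\geq1$. It preserves the condition $\ddc\varphi\geq-A\omega$.

The next lemma expresses the relative positivity of $\mathcal O(1)$ on a blow-up. We include the proof because we need uniformity in $r$.

\begin{lemma}\label{lemma_glue}
Let $U\Subset X$ be open and let $\Ic$ be a coherent ideal with nowhere dense zero set, defined near $\overline U$. There are functions $\varphi_r$ on $U$, $0\leq r\leq1$, increasing in $r$ and smooth (outside the zero set if $r=0$), with the following property. If $f=(f_1,\ldots,f_n)$ generates $\Ic$ near a compact set $L$ and $u_r:=\log(|f|^2+r^2)$, then on $L\cap U$
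$$|\varphi_r-u_r|\leq c\qquad\mbox{and}\qquad c\omega+\ddc\varphi_r\geq c^{-1}\ddc u_r,$$
with $c$ independent of $r$.
\end{lemma}
\begin{proof}
Take a finite partition of unity $(\chi_\alpha)$ near $\overline U$ and generators $f^\alpha$ of $\Ic$ near $\supp(\chi_\alpha)$. Define $u^\alpha_r:=\log(|f^\alpha|^2+r^2)$ and $\varphi_r:=\sum\chi_\alpha u_r^\alpha$. Put $\theta:=\omega+\ddc u_r$ and $g_\alpha:=u_r^\alpha-u_r$.

Near a point of $L\cap\supp(\chi_\alpha)$ we have $f^\alpha=Hf$ and $f=H'f^\alpha$ with holomorphic matrices $H,H'$. So the maps $x\mapsto(x,[f(x):r])$ take their values in a fixed compact subset of $X\times\P^n$ near which the function
$$\log{|H(x)w|^2+|w_0|^2\over|w|^2+|w_0|^2}$$
is smooth. The pull-back of this function is $g_\alpha$, and the pull-back of $\omega+\omega_\FS$ is $\theta$. Hence, uniformly in $r$,
$$|g_\alpha|\leq c,\qquad i\partial g_\alpha\wedge\dbar g_\alpha\leq c\theta,\qquad \omega+\ddc u^\alpha_r\leq c\theta.$$
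By symmetry, $\omega+\ddc u_r^\alpha\geq c^{-1}\theta$. Since $\sum\chi_\alpha=1$, we have
$$\ddc\varphi_r=\sum\chi_\alpha\ddc u_r^\alpha+\sum\big(2\Re(i\partial\chi_\alpha\wedge\dbar g_\alpha)+g_\alpha\ddc\chi_\alpha\big).$$
The first sum is at least $c^{-1}\theta-\omega$. By Cauchy--Schwarz's inequality, the second one is at least $-\epsilon\theta-c_\epsilon\omega$ for any $\epsilon>0$. It suffices to take $\epsilon$ small.
\end{proof}

Let $W$ be a nowhere dense analytic set defined near $\overline U$. Denote by $\psi_W$ the function $\varphi_0$ associated with its reduced ideal, shifted by a constant so that $\psi_W\leq-1$. For $W=\varnothing$ we take $\psi_W=-1$. By the Nullstellensatz, if the zero set of $\Ic$ is contained in $W$, the functions attached to $\Ic$ satisfy
\begin{equation}\label{eq_null}
c\psi_W\leq\varphi_0\leq\varphi_r\leq c.
\end{equation}

\begin{definition}
For $A\geq1$, let $\Pc_A(W)$ be the set of smooth functions $\varphi$ on $U$ such that
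$$\ddc\varphi\geq-A\omega\qquad\mbox{and}\qquad A\psi_W\leq\varphi\leq A.$$
For such a function we write $\omega_\varphi:=(A+1)\omega+\ddc\varphi$.
\end{definition}

Another choice of $\psi_W$ only changes $A$. The functions in $\Pc_A(W)$ are not uniformly bounded. The following lemma shows that their logarithmic growth is harmless against a form whose pull-back to $W$ vanishes, when $W$ is smooth.

\begin{lemma}\label{lemma_local}
Let $x=(x',x'')$ be the coordinates on $\C^k$. Let $\Psi$ be a smooth $(n,n)$-form near $\overline\B$, $n\geq1$, whose pull-back to $\{x''=0\}$ vanishes. There is a constant $c$ such that
$$\int_{{1\over2}\B}|v|\,|S\wedge\Psi|\leq c\|S\|_\B$$
for every positive closed current $S$ of bidimension $(n,n)$ on $\B$ and every continuous function $v$ on $\overline\B$ with $|v|\leq1+\big|\log|x''|\big|$.
\end{lemma}
\begin{proof}
Put $\beta:=\ddc|x|^2$. We evaluate $(n,n)$-forms on complex $n$-planes $P$ with the normalization $\beta^n(P)=1$. Define $\sigma\geq 0$ by $\sigma^2:=(\ddc|x''|^2\wedge\beta^{n-1})(P)$. This number is comparable to the norm of $dx''$ on $P$. Each term of $\Psi$ either contains a component of $dx''$ or $d\overline x''$, or has a coefficient which is $O(|x''|)$. So $|\Psi(P)|\lesssim|x''|+\sigma$.

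Choose $0<\epsilon\leq1$ such that $\epsilon^{1/4}\sup|v|\leq1$, and put $\rho:=(|x''|^2+\epsilon)^{1/2}$. Then $\rho\leq2$, and $|v|\rho^{1/2}\leq|v||x''|^{1/2}+1$ is bounded by an absolute constant. Since $i\partial|x''|^2\wedge\dbar|x''|^2\leq|x''|^2\ddc|x''|^2$, we also have $\ddc\rho\geq(4\rho)^{-1}\ddc|x''|^2$. Therefore
$$|v||\Psi(P)|\lesssim\rho^{1/2}+\rho^{-1/2}\sigma\lesssim1+\rho^{-1}\sigma^2\lesssim(\beta^n+\ddc\rho\wedge\beta^{n-1})(P).$$
Let $\chi\geq0$ be a test function on $\B$ equal to 1 on ${1\over2}\B$. By Stokes' formula,
$$\int\chi S\wedge\ddc\rho\wedge\beta^{n-1}=\int\rho S\wedge\ddc\chi\wedge\beta^{n-1}\lesssim\|S\|_\B.$$
The constants do not depend on $\epsilon$, and the lemma follows.
\end{proof}

\section{Mass of currents near an analytic set}\label{s_mass}

In this section we prove the main estimate. We first give examples of spaces to which it applies.

\begin{example}\label{ex_P}
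(a) An analytic subset of a manifold which is pluriclosed up to order $m$ satisfies $(\mathrm P_m)$, with $s=1$ and $\nu_0$ the identity. This applies to manifolds with a Hermitian form such that $\ddc\omega^j=0$ for $1\leq j\leq m$, and in particular to K\"ahler manifolds. Every analytic subset of a manifold satisfies $(\mathrm P_0)$.

(b) Let $V$ be a compact space of Fujiki's class. By Varouchas \cite{Varouchas} and resolution of singularities, there is a modification $\nu_0:Y_0\to V$ where $Y_0$ is a disjoint union of compact K\"ahler manifolds. It is an isomorphism outside a nowhere dense analytic set $V_1$. This set is again of Fujiki's class \cite{Fujiki}. By induction on the dimension, $V$ satisfies $(\mathrm P_m)$ for all $m$.

(c) The same holds for every compact space of dimension at most 2. Indeed, one can use any resolutions, because a compact manifold of dimension $l$ has a Hermitian form with $\ddc\omega^{l-1}=0$, by Gauduchon \cite{Gauduchon}.
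\end{example}

From now until the end of Section \ref{s_tangent}, $V$ is a nowhere dense analytic subset of $X$ satisfying $(\mathrm P_{q-1})$. We fix a closed set $F\subset X$ such that $K:=F\cap V$ is compact. The letter $T$ denotes a positive closed current of bidimension $(q,q)$ with support in $F$. Constants may depend on $F$ but never on $T$.

\begin{proposition}\label{prop_mass}
Let $W\subset V$ be an analytic subset of a neighbourhood of $K$ in $X$. For every small enough open neighbourhood $U$ of $K$, every compact set $L\subset U$ and every $A\geq1$, there is a constant $c$ such that
$$\int_LT\wedge\omega_\varphi^q\leq c\|T\|_U\qquad\mbox{for all }\varphi\in\Pc_A(W).$$
\end{proposition}

We prepare the proof by transporting the forms of Definition \ref{def_P} to a modification of the ambient manifold. We use the following results, on relatively compact open sets.
\begin{itemize}
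\item Hironaka's Chow lemma \cite{Hironaka}: if $W'\to W$ is a proper bimeromorphic morphism of reduced spaces, then the blow-up of $W$ along some ideal with nowhere dense zero set factors through $W'$.
\item Principalization and embedded resolution, see \cite{BM}: an ideal becomes invertible after finitely many blow-ups with smooth centers lying over its zero set, and the strict transform of a reduced subspace becomes smooth after finitely many blow-ups with smooth centers lying over its singular locus.
\end{itemize}

\begin{lemma}\label{lemma_res}
Let $W$ be as in Proposition \ref{prop_mass}, of dimension $d\geq0$. Over some neighbourhood $U_1$ of $K$, there are an analytic set $Z\subset W$ with $\dim Z<d$, and a proper holomorphic map $\mu:\widetilde U_1\to U_1$ from a manifold, which is an isomorphism over $U_1\setminus Z$, such that:
\begin{enumerate}
\item[(a)] $\mu^{-1}(W)=\widetilde W\cup\mu^{-1}(Z)$, where $\widetilde W$ is a closed submanifold.
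\item[(b)] There are a Hermitian form $\widetilde\omega$ on $\widetilde U_1$ and a smooth function $\psi$ on $U_1\setminus Z$ such that $c\psi_Z\leq\psi\leq\psi_Z+c$ and $\widetilde\omega\leq\mu^*(c\omega+\ddc\psi)$ outside $\mu^{-1}(Z)$.
\item[(c)] For $0\leq j\leq q-1$ there is a transverse $(j,j)$-form $\Omega_j$ on $\widetilde U_1$ such that the pull-back of $\ddc\Omega_j$ to $\widetilde W$ vanishes.
\end{enumerate}
\end{lemma}
\begin{proof}
We shrink the neighbourhood of $K$ finitely many times without mention, so that all estimates are uniform.

Let $W^d$ be the union of the irreducible components $W_\alpha$ of dimension $d$ of $W$. Only finitely many of them matter. For each $\alpha$, let $i$ be the largest index such that $W_\alpha\subset V_i$, and let $W'_\alpha\subset N_i$ be the closure of $\nu_i^{-1}(W_\alpha\setminus V_{i+1})$ in $\nu_i^{-1}(W_\alpha)$. Then $W'_\alpha\to W_\alpha$ is proper and bimeromorphic. Taking disjoint unions, we get a proper bimeromorphic morphism $\nu:W'\to W^d$, where $W'$ is a locally closed analytic subset of a manifold $N$ which is pluriclosed up to order $q-1$.

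Let $\Ac$ be an ideal on $W^d$ given by Chow's lemma for $\nu$. We principalize the ideal of $X$ which defines the same subspace as $\Ac$, and then we resolve the strict transform of $W^d$. Let $\mu$ be the composition of these blow-ups and $\widetilde W$ the final strict transform. Let $Z$ be the union of the zero set of $\Ac$, the singular locus of $W^d$, and the components of $W$ of dimension less than $d$. Then (a) holds. Since $\Ac$ becomes invertible on $\widetilde W$, we have $\mu_{|\widetilde W}=\nu\circ g$ for a holomorphic map $g:\widetilde W\to W'\subset N$.

Consider one blow-up $\sigma$ with smooth center, and let $\varphi_0$ be the function of Lemma \ref{lemma_glue} for the ideal of the center. Locally, $\varphi_0\circ\sigma$ is the sum of a smooth function and of $\log|s|^2$, where $s$ is an equation of the exceptional divisor. So $\sigma^*(c\omega+\ddc\varphi_0)$ extends smoothly across this divisor, and by the same lemma the extension is a Hermitian form. Iterating, we obtain a Hermitian form
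$$\widetilde\omega=c\mu^*(\omega)+h,$$
where $h$ is a smooth closed $(1,1)$-form, equal to $\ddc(\psi'\circ\mu)$ outside $\mu^{-1}(Z)$. The function $\psi'\circ\mu$ is a positive combination of functions $\varphi_0$ attached to ideals whose zero sets lie over $Z$. The Nullstellensatz gives $c\psi_Z\leq\psi'\leq c$. Hence (b) holds with $\psi:=\psi'+\psi_Z$.

Let $\Theta_j$ be transverse $\ddc$-closed forms on $N$, with $\Theta_0=1$. Let $\gamma$ be the pull-back by $g$ of a Hermitian form on $N$, so that $c^{-1}\gamma^j\leq g^*\Theta_j\leq c\gamma^j$. Locally, $\nu$ extends holomorphically to $N$. Therefore $\mu^*(\omega)\leq c\gamma$ on $\widetilde W$, and $\beta:=h+c_0\gamma$ is a Hermitian form on $\widetilde W$ for $c_0$ large. For $\epsilon>0$, the form
$$\Omega'_j:=\sum_{b=0}^j\epsilon^b\,g^*\Theta_{j-b}\wedge h^b$$
is $\ddc$-closed on $\widetilde W$. Expanding $h^b=(\beta-c_0\gamma)^b$, we get
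$$g^*\Theta_{j-b}\wedge h^b\geq c^{-1}\gamma^{j-b}\wedge\beta^b-c\sum_{b'<b}\gamma^{j-b'}\wedge\beta^{b'}.$$
So for $\epsilon$ small we have $\Omega_j'\geq(2c)^{-1}\sum_b\epsilon^b\gamma^{j-b}\wedge\beta^b\geq(2c)^{-1}\epsilon^j\beta^j$, and $\Omega'_j$ is transverse.

It remains to extend $\Omega_j'$. Take $\Omega_0=1$. For $j\geq1$, in a chart where $\widetilde W=\{x''=0\}$, the form
$$\Omega'_j(x')+\ddc|x''|^2\wedge(\ddc|x|^2)^{j-1}$$
is transverse and its pull-back to $\widetilde W$ is $\Omega'_j$. We glue these forms, and $\widetilde\omega^j$ away from $\widetilde W$, by a partition of unity. The result $\Omega_j$ is transverse and pulls back to $\Omega_j'$. This gives (c).
\end{proof}

\noindent
{\bf Proof of Proposition \ref{prop_mass}.}
We use induction on $\dim W$. For $W=\varnothing$, the statement is the Chern--Levine--Nirenberg inequality. Otherwise, apply Lemma \ref{lemma_res} and take $U\Subset U_1$ so small that the proposition holds for $Z$ on $U$. Functions and forms on $U$ are pulled back to $\widetilde U:=\mu^{-1}(U)$ without change of notation. Define
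$$I_a(\varphi,L):=\int_{L\setminus Z}T\wedge\omega_\varphi^a\wedge\widetilde\omega^{q-a}\qquad\mbox{for }0\leq a\leq q.$$
All constants below may depend on $A$ and $L$, but not on $\varphi$ or $T$.

\medskip\noindent
{\it Step 1. We have $I_a(\varphi,L)\lesssim\|T\|_U$ for $\varphi\in\Pc_A(Z)$.}

The function $\psi_n:=\mathrm M(\psi,-n)$ is smooth on $U$, because $\psi$ tends to $-\infty$ along $Z$. By Lemma \ref{lemma_res}(b), $\varphi+\psi_n$ belongs to $\Pc_{A'}(Z)$ for some $A'$ independent of $n\geq 1$, and $\omega_{\varphi+\psi_n}\geq\omega_\varphi+\widetilde\omega$ on $\{\psi>1-n\}$. These sets increase to $U\setminus Z$. So the claim follows from the proposition for $Z$.

In particular, the pull-back of $T$ to $\widetilde U\setminus\mu^{-1}(Z)$ has locally finite mass in $\widetilde U$. Its extension by 0 is a positive closed current $\widetilde T$, with support in $\mu^{-1}(F)$.

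\medskip\noindent
{\it Step 2. Comparison with a function attached to $Z$.}

The product of the ideal of $\widetilde W$ with the pull-back of the ideal of $Z$ vanishes on $\mu^{-1}(W)$. By the Nullstellensatz, there is $n_0\geq1$ such that $\psi_W\geq n_0(\psi_{\widetilde W}+\psi_Z)$ on $\widetilde U$. For $\varphi\in\Pc_A(W)$, define
$$\varphi':=\mathrm M(\varphi,n_0A\psi_Z)\qquad\mbox{and}\qquad v:=\varphi'-\varphi.$$
Since $\varphi$ is smooth, $\varphi'=\varphi$ near $Z$ and $\varphi'$ is smooth. Moreover, $\varphi'\in\Pc_{A'}(Z)$ and $\varphi+\varphi'\in\Pc_{A'}(W)$ for some $A'\geq A$ independent of $\varphi$. Outside $\mu^{-1}(Z)$ we have $n_0A\psi_Z-\varphi\leq n_0A\psi_Z-A\psi_W\leq-n_0A\psi_{\widetilde W}$. Hence
\begin{equation}\label{eq_v}
0\leq v\leq1+n_0A|\psi_{\widetilde W}|\qquad\mbox{on }\widetilde U.
\end{equation}
The point is that this bound has no singularity along $\mu^{-1}(Z)\setminus\widetilde W$.

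\medskip\noindent
{\it Step 3. We have $I_a(\varphi,L)\lesssim\|T\|_U$ for $\varphi\in\Pc_A(W)$.}

We argue by induction on $a$, for all $A$ and $L$ at once. The case $a=0$ is contained in Step 1. Let $a\geq1$ and $\Omega:=\Omega_{q-a}$. Choose a smooth function $\chi\geq0$ on $U$, equal to 1 near $L\cup K$, with compact support $L'$. For a smooth function $\phi$ put
$$J(\phi):=\int_{\widetilde U}\widetilde T\wedge(\ddc\phi)^a\wedge\chi\Omega.$$
The form $\omega_\varphi^a-(\ddc\varphi)^a$ is a linear combination of the forms $\omega_\varphi^b\wedge\omega^{a-b}$ with $b<a$. As $\Omega$ is transverse, we get
$$I_a(\varphi,L)\lesssim|J(\varphi)|+\sum_{b<a}I_b(\varphi,L')\qquad\mbox{and}\qquad|J(\varphi')|\lesssim\sum_{b\leq a}I_b(\varphi',L').$$
The first sum is bounded by the induction hypothesis and the second one by Step 1. So it is enough to bound $J(\varphi')-J(\varphi)$. By Stokes' formula,
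\begin{equation}\label{eq_stokes}
J(\varphi')-J(\varphi)=\int_{\widetilde U}v\,\widetilde T\wedge R\wedge\ddc(\chi\Omega),\qquad R:=\sum_{b=0}^{a-1}(\ddc\varphi)^b\wedge(\ddc\varphi')^{a-1-b}.
\end{equation}

Each point of the compact set $\mu^{-1}(L'\cap F)$ is the center of a coordinate ball $\B\Subset\widetilde U$ of one of the following two types. If the point is not in $\widetilde W$, we take $\overline\B$ disjoint from $\widetilde W$. If it is in $\widetilde W$, it lies over $K$, and we take $\B$ so that $\chi=1$ and $\widetilde W=\{x''=0\}$ near $\overline\B$. Finitely many of the balls ${1\over2}\B$ cover $\mu^{-1}(L'\cap F)$.

On such a ball, put $\beta:=\ddc|x|^2$. The closed forms $\alpha:=\ddc\varphi+c\beta$ and $\alpha':=\ddc\varphi'+c\beta$ are positive for $c$ large, and $\alpha+\alpha'+\beta\lesssim\omega_{\varphi+\varphi'}+\widetilde\omega$. The current $\widetilde T\wedge R$ is a linear combination, with fixed coefficients, of the positive closed currents
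$$S=\widetilde T\wedge\alpha^b\wedge{\alpha'}^{b'}\wedge\beta^{a-1-b-b'}.$$
By the induction hypothesis applied to $\varphi+\varphi'$, they satisfy
$$\|S\|_\B\lesssim\sum_{j<a}I_j\big(\varphi+\varphi',\mu(\overline\B)\big)\lesssim\|T\|_U.$$
On a ball of the first type, $v$ is uniformly bounded by \eqref{eq_v}. On a ball of the second type, \eqref{eq_v} and Lemma \ref{lemma_res}(c) allow us to apply Lemma \ref{lemma_local} to a fixed multiple of $v$ and to $\Psi=\ddc\Omega$. In both cases the contribution of ${1\over2}\B$ to \eqref{eq_stokes} is $\lesssim\|T\|_U$. This completes Step 3.

\medskip
Finally, $\omega_\varphi\leq\omega_{\varphi'}$ near $Z$. Therefore
$$\int_LT\wedge\omega_\varphi^q\leq I_q(\varphi,L)+\int_LT\wedge\omega_{\varphi'}^q\lesssim\|T\|_U,$$
by Step 3 and the proposition for $Z$. \hfill$\square$

\begin{corollary}\label{cor_mass}
Let $\Ic$ be a coherent ideal with zero set $V$, generated by $f$ near a compact set $L$. Let $U'$ be a neighbourhood of $K\cup L$. There is a constant $c$ such that
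$$\int_LT\wedge\big(\omega+\ddc\log(|f|^2+r^2)\big)^q\leq c\|T\|_{U'}\qquad\mbox{for }0<r\leq1.$$
\end{corollary}
\begin{proof}
Take $U\subset U'$ as in Proposition \ref{prop_mass} for $W=V$, and an open neighbourhood $U''\Subset U$ of $K$. By Lemma \ref{lemma_glue} and \eqref{eq_null}, the functions $\varphi_r$ belong to a fixed $\Pc_A(V)$, and $\omega+\ddc\log(|f|^2+r^2)\lesssim\omega_{\varphi_r}$ on $L\cap U$. This bounds the integral over $L\cap U''$. On the compact set $(L\cap F)\setminus U''$, the map $f$ does not vanish and the forms are uniformly bounded.
\end{proof}

\begin{remark}\label{rk_smooth}
Suppose that $\Ic$ is the ideal of a submanifold $V$ of dimension $l$. Instead of $(\mathrm P_{q-1})$, it is then enough that $V$ carry transverse $\ddc$-closed $(j,j)$-forms for $\max(1,l-p)\leq j\leq q-1$. Indeed, we can take $W=V$, $Z=\varnothing$ and $\mu$ the identity, and extend these forms as at the end of Lemma \ref{lemma_res}. The $a$-th stage of Step 3 uses only $\Omega_{q-a}$. For $f=x''$, the $a$-th power of $\ddc\log(|f|^2+r^2)$ vanishes when $a>k-l$. So Corollary \ref{cor_mass} for this $f$ requires only $a\leq k-l$, that is, $q-a\geq l-p$.

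The next section uses $(\mathrm P_{q-1})$ only through Corollary \ref{cor_mass}. By Gauduchon's theorem, the conclusion of Theorem \ref{th_main} therefore holds along every compact submanifold if $l\leq2$, or $p\leq1$, or $q=1$. The case of measures, $q=0$, is immediate. So a counterexample requires $l\geq3$, $p\geq2$, $q\geq2$ and $k\geq4$.
\end{remark}

\section{Tangent cones along a complex subspace}\label{s_tangent}

In this section we deduce Theorem \ref{th_main} from Corollary \ref{cor_mass}. We keep the notations of the Introduction and of Section \ref{s_mass}.

We first describe $\Xc$ locally. Let $f=(f_1,\ldots,f_n)$ generate $\Ic$ on an open set $G$. Over $G$, the space $\Xc$ is the closure in $G\times\C\times\P^n$ of the set of points $(x,t,[f(x):t])$ with $t\neq0$. Let $[w:w_0]$ be the homogeneous coordinates on $\P^n$. Then $\overline C$ is given in $\Xc$ by $t=f=0$. In $\overline C$, the set $H_\infty$ is given by $w_0=0$ and the zero section by $w=0$. The group $\C^*$ acts on $\overline C$ by multiplication on $w$.

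Define the embedding $j_\lambda(x):=(x,[\lambda f(x):1])$ of $G$ in $G\times\P^n$. Then $T_\lambda$ is the current $(j_\lambda)_*(T)$, placed in the slice $t=1/\lambda$. We will omit the variable $t$ when it plays no role. With $r:=1/|\lambda|$ and $u_r:=\log(|f|^2+r^2)$, we have
$$j_\lambda^*(\omega+\omega_\FS)=\omega+\ddc u_r.$$
On $G\setminus V$ we also use
$$\ell:=\log|f|^2,\qquad\widehat\omega:=\omega+\ddc\ell,\qquad\gamma:=i\partial\ell\wedge\dbar\ell.$$

\begin{proposition}\label{prop_limit}
The currents $T_\lambda$, $|\lambda|\geq1$, have locally uniformly bounded mass on $\Xc$, and $\widehat T$ has locally finite mass. Every limit of $T_\lambda$ as $\lambda\to\infty$ equals $\widehat T+S$, where $S$ is positive closed, is supported by $\Sigma^{-1}(K\times\{0\})$ and has no mass on $H_\infty$. For every neighbourhood $U$ of $K$, the mass of $S$ is at most $c\|T\|_U$.
\end{proposition}
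\begin{proof}
Let $G'\Subset G$ be open. The mass of $T_\lambda$ over $G'$ is the integral of $T\wedge(\omega+\ddc u_r)^q$ on $G'$, which is bounded by Corollary \ref{cor_mass}. By Fatou's lemma,
\begin{equation}\label{eq_strict}
\int_{G'\setminus V}T\wedge\widehat\omega^q<\infty.
\end{equation}
This integral is the mass of $\widehat T$ over $G'$.

Let $R$ be a limit of $T_\lambda$. It is positive, closed, and supported by $\Sigma^{-1}(F\times\{0\})$. Outside $\overline C$ it equals $\widehat T$, because $j_\lambda$ converges smoothly on $G\setminus V$ to the map $x\mapsto(x,[f(x):0])$. So $R=\widehat T+S$ with $S:=\ind_{\overline C}R$, which is closed by Skoda's theorem. The assertions on its support and mass follow, using finitely many sets $G'\Subset U$ which cover $K$.

We show that $S$ has no mass on $H_\infty$. With $\vartheta:=|f|^2/(|f|^2+r^2)$, we have outside $V$
$$\ddc u_r=\vartheta\,\ddc\ell+\vartheta(1-\vartheta)\gamma.$$
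Since $\gamma^2=0$, it follows that
\begin{equation}\label{eq_neck}
(\omega+\ddc u_r)^q\leq\widehat\omega^q+q\,r^2|f|^{-2}\,\gamma\wedge\widehat\omega^{q-1}.
\end{equation}
The same identity gives $\omega+\ddc u_s\geq{4\over25}(\widehat\omega+\gamma)$ on the shell $\{s\leq|f|<2s\}$. By Corollary \ref{cor_mass}, the integral of $T\wedge\gamma\wedge\widehat\omega^{q-1}$ on the part of this shell in $G'$ is bounded independently of $0<s\leq1$.

Fix $0<\delta<1$. The open set $O_\delta:=\{x\in G',\ |f|<\delta,\ |w_0|<\delta|w|\}$ contains the part of $H_\infty$ over $G'$. Its preimage by $j_\lambda$ is $G'\cap\{r/\delta<|f|<\delta\}$, which is covered by the shells with $s=2^jr/\delta<\delta$, $j\geq0$. So \eqref{eq_neck} gives
$$\|R\|_{O_\delta}\leq\int_{G'\cap\{0<|f|<\delta\}}T\wedge\widehat\omega^q+c_T\sum_{j\geq0}4^{-j}\delta^2,$$
with $c_T$ independent of $\delta$. By \eqref{eq_strict}, the right hand side tends to 0 with $\delta$.
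\end{proof}

\begin{definition}
The currents $S$ of Proposition \ref{prop_limit} are called the {\it tangent currents to $T$ along $\Ic$}.
\end{definition}

\begin{theorem}\label{th_conic}
Every tangent current to $T$ along $\Ic$ is $\C^*$-invariant and its restriction to the zero section is $\ind_VT$. All tangent currents have the same class.
\end{theorem}
\begin{proof}
Let $\widehat T+S=\lim T_{\lambda_m}$. We work in the affine chart $G\times\C^n$ where $w_0=1$. There, $S$ is the limit of $(j_{\lambda_m})_*(T)$.

On $\{w\neq0\}$, the form $\alpha:=\omega+\ddc\log|w|^2$ is positive and its kernel is spanned by $\xi:=\sum w_i\,\partial/\partial w_i$. We have $j_\lambda^*(\alpha)=\widehat\omega$. If $\theta$ is a test function with support in $\{w\neq0\}$, then
$$\langle S,\theta\alpha^q\rangle=\lim_{m\to\infty}\int_{G\setminus V}\theta\big(x,\lambda_mf(x)\big)\,T\wedge\widehat\omega^q=0$$
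by \eqref{eq_strict} and dominated convergence. So at almost every point with $w\neq0$, the $(q,q)$-vector of $S$ is a convex combination of $q$-planes which contain $\xi$. On $\{w=0\}$ we have $\xi=0$. Hence $S$ vanishes on the contraction of any test $(2q+1)$-form with $\xi$ or $\overline\xi$. As $S$ is closed, Cartan's formula shows that its Lie derivatives along $\Re\,\xi$ and $\Im\,\xi$ vanish. These vector fields generate the action of $\C^*$. Since $S$ has no mass on $H_\infty$, it is invariant.

For the second assertion, we treat separately $\ind_VT$ and $T-\ind_VT$. On $V$, the map $j_\lambda$ agrees with $x\mapsto(x,0)$. By Federer's theorem, $(j_\lambda)_*(\ind_VT)$ is the copy of $\ind_VT$ in $\{w=0\}$ for every $\lambda$. Suppose now that $T$ has no mass on $V$. The closed current $\ind_{\{w=0\}}S$ is a current on $G\times\{0\}$, so its mass is computed with $\omega^q$. Over $G'\Subset G$, this mass is at most
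$$\liminf_{m\to\infty}\int_{G'\cap\{|f|<1/|\lambda_m|\}}T\wedge\omega^q=0.$$

Finally, let $\Phi$ be a smooth closed $2q$-form near $\overline C$. Since $\Sigma$ is proper, $\Phi$ is defined on $\Sigma^{-1}(U\times\epsilon\D)$ for some neighbourhood $U$ of $K$ and some $\epsilon>0$. Let $\chi$ be a test function on $U$ equal to 1 near $K$. For $0<|t|<\epsilon$, let $\Phi_t$ be the restriction of $\Phi$ to the fiber over $t$, seen as a form on $U$.

Two such points $t_0,t_1$ can be joined in $\epsilon\D\setminus\{0\}$ by a path of length $O(|t_0|+|t_1|)$. The homotopy formula gives $\Phi_{t_1}-\Phi_{t_0}=d\Psi$, where $\Psi$ is the integral along the path of the contraction of $\Phi$ with the velocity. The compact set $F\cap\supp(d\chi)$ does not meet $V$. Near this set, $\Sigma$ is an isomorphism and $\Phi$ is smooth up to $t=0$, so $\Psi=O(|t_0|+|t_1|)$ there. Therefore
$$\langle T,\chi\Phi_{t_1}\rangle-\langle T,\chi\Phi_{t_0}\rangle=-\langle T,d\chi\wedge\Psi\rangle=O(|t_0|+|t_1|).$$
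So $\langle T_\lambda,\chi\Phi\rangle$ converges as $\lambda\to\infty$, and
$$\langle S,\Phi\rangle=\lim_{\lambda\to\infty}\langle T_\lambda,\chi\Phi\rangle-\langle\widehat T,\chi\Phi\rangle.$$
The right hand side does not depend on $S$.
\end{proof}

We now compare our definition with that of \cite{DS}. This will complete the proof of Theorem \ref{th_main}.

\begin{proposition}\label{prop_smooth}
Assume that $\Ic$ is the ideal of a submanifold $V$, and let $\tau$ be admissible. Then $(A_\lambda)_*\tau_*(T)$ has bounded mass on each compact subset of $E$ for $\lambda$ large. For $\lambda_m\to\infty$, the sequence $(A_{\lambda_m})_*\tau_*(T)$ converges on $E$ if and only if $T_{\lambda_m}$ converges. If $T_{\lambda_m}\to\widehat T+S$, the limit is $S_{|E}$. The class of $S$ in $H_c^{2p}(\overline E,\C)$ is independent of $S$.
\end{proposition}
\begin{proof}
Here $\Xc$ is smooth and $\overline C=\overline E$ is a submanifold, so $S$ is a current on $\overline E$. Take local coordinates with $V=\{x''=0\}$ and $f=x''$. The chart $w_0=1$ of $\Xc$ has coordinates $(x',w,t)$ with $x''=tw$. In these coordinates, $T_\lambda$ is $(A_\lambda)_*(T)$ placed in the slice $t=1/\lambda$, where $A_\lambda(x',x'')=(x',\lambda x'')$.

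The map $\tau$ is smooth and $\tau(x)=(x'+O(|x''|),x''+O(|x''|^2))$. So $\tau_\lambda:=A_\lambda\circ\tau\circ A_\lambda^{-1}$ and its inverse converge to the identity in the $C^1$ topology on compact sets. We have $(A_\lambda)_*\tau_*(T)=(\tau_\lambda)_*(A_\lambda)_*(T)$, and the currents $(A_\lambda)_*(T)$ have locally bounded mass. Hence $(A_\lambda)_*\tau_*(T)-(A_\lambda)_*(T)$ tends to 0 in mass-bounded fashion, that is, weakly and with locally bounded mass. Since a tangent current is determined by its restriction to $E$, this gives the assertions on convergence.

A closed form on $\overline E$ extends to a closed form on a tubular neighbourhood in $\Xc$, by pull-back under a retraction. So the last assertion follows from Theorem \ref{th_conic} and Poincar\'e duality.
\end{proof}

\section{Density of currents and counterexamples}\label{s_density}

In this section we apply Theorem \ref{th_main} to the diagonal of a product, and then we prove Theorem \ref{th_counter}.

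Let $T_1,\ldots,T_m$ be positive closed currents on $X$, with $m\geq2$. Following \cite{DS}, a {\it density current} of this family is a tangent current to $T_1\otimes\cdots\otimes T_m$ along the diagonal $\Delta$ of $X^m$. Since $\Delta$ is isomorphic to $X$, Example \ref{ex_P}(b) gives the following result.

\begin{corollary}\label{cor_density}
Let $X$ be a compact manifold of Fujiki's class, for example a Moishezon manifold. Every finite family of positive closed currents on $X$ has density currents. They are conic and they all belong to the same cohomology class of the projective completion of the normal bundle of $\Delta$.
\end{corollary}

We turn to the counterexamples. In both of them the hypersurface is $V\times\{0\}$, its normal bundle is $V\times\C$, and the identity is admissible. Let $t$ be the coordinate on the second factor and $\omega_V$ a Hermitian form on $V$. For $T$ of bidimension $(2,2)$, the mass of $(A_\lambda)_*(T)$ on $V\times\D$ is at least a constant times
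\begin{equation}\label{eq_m}
m(\lambda):=|\lambda|^2\int_{V\times\{|t|<1/|\lambda|\}}T\wedge\omega_V\wedge i\,dt\wedge d\overline t.
\end{equation}
So it is enough to find $T$ such that $m(\lambda)\to\infty$.

\medskip\noindent
{\bf Proof of Theorem \ref{th_counter}(1).}
We take for $V$ an Oeljeklaus--Toma threefold \cite{OT}. Consider $P(x):=x^5-x^4-x^3-x^2-x-1$, so that $(x-1)P(x)=x^6-2x^5+1$. The last polynomial has simple roots. By Descartes' rule, its real roots are $1$ and a number $\alpha>1$. By Rouch\'e's theorem on circles of radius slightly larger than 1, it has five roots in $\overline\D$, and 1 is the only one of modulus 1. So the roots of $P$ are $\alpha,\beta_1,\overline\beta_1,\beta_2,\overline\beta_2$, with $|\beta_1|,|\beta_2|<1$ and $\alpha|\beta_1|^2|\beta_2|^2=1$. In particular,
$$|\beta_1|^2=\alpha^{-a}\qquad\mbox{for some }0<a<1.$$

The vectors $(\alpha^j,\beta_1^j,\beta_2^j)$, $0\leq j\leq4$, generate a lattice $\Lambda$ of $\R\times\C^2$. Since $P$ is monic with $P(0)=-1$, this lattice is preserved by the map
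$$(\zeta,z_1,z_2)\mapsto(\alpha\zeta,\beta_1z_1,\beta_2z_2).$$
Let $V$ be the quotient of $\H\times\C^2$ by this map and by the translations in $\Lambda$. It is a compact complex threefold, fibered over a circle in real 5-tori. With $y:=\Im\,\zeta$, the form $y^a\,i\,dz_1\wedge d\overline z_1$ is invariant and descends to $V$.

The function $(s_1,s_2)\mapsto-(-s_1)^{1-a}(-s_2)^a$ is convex and increasing in each variable on the negative quadrant. Composing it with $(\log|t|,-y)$, we see that
$$\phi:=-\Big(\log{1\over|t|}\Big)^{1-a}y^a$$
is psh on $\H\times\D$. Hence $T:=\ddc\phi\wedge i\,dz_1\wedge d\overline z_1$ is a positive closed $(2,2)$-current on $V\times\D$. We have
$$T\wedge i\,dt\wedge d\overline t={a(1-a)\over4}\Big(\log{1\over|t|}\Big)^{1-a}y^{a-2}\;i\,d\zeta\wedge d\overline\zeta\wedge i\,dz_1\wedge d\overline z_1\wedge i\,dt\wedge d\overline t.$$
By \eqref{eq_m}, $m(\lambda)\geq c(\log|\lambda|)^{1-a}$. \hfill$\square$

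\medskip\noindent
{\bf Proof of Theorem \ref{th_counter}(2).}
In this proof, all inequalities between forms are meant in the sense of strong positivity. On the torus $(\C/\Z[i])^4$, put
$$e_j:=i\,dz_j\wedge d\overline z_j,\qquad e:=e_1+e_2+e_3+e_4,\qquad\eta:=e_1+e_2-e_3-e_4.$$
Take a Hermitian line bundle whose curvature is a non-zero multiple of $\eta$, for instance a product of bundles of degree $\pm1$ on the factors. On the complement of its zero section, a multiple $\phi$ of the logarithm of the norm satisfies $\ddc\phi=\eta$. Let $V$ be the quotient of this complement by the multiplication by 2. It is compact of dimension 5.

The form $g:=i\partial\phi\wedge\dbar\phi$ descends to $V$, and $\omega_V:=e+g$ is a Hermitian form. From $g=\ddc(\phi^2/2)-\phi\eta$ we get
$$dg=-d\phi\wedge\eta\qquad\mbox{and}\qquad\ddc g=-\eta^2.$$
A direct computation gives $\eta\wedge e^3=0$ and $\eta\wedge(e^2+2e_1\wedge e_2+2e_3\wedge e_4)=0$. Therefore the forms
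$$\omega_V^4=e^4+4g\wedge e^3\qquad\mbox{and}\qquad Q:=\omega_V^3+6g\wedge(e_1\wedge e_2+e_3\wedge e_4)$$
are closed. The form $\Gamma:=Q+g\wedge e_3\wedge e_4$ satisfies
$$\omega_V^3\leq\Gamma\leq2Q\qquad\mbox{and}\qquad-\ddc\Gamma=2e_1\wedge e_2\wedge e_3\wedge e_4=:\Xi\geq0.$$

On $\P^1\setminus\{0\}$, define $u:=\log\big(1+\log(1+|t|^{-2})\big)\geq0$. With $\omega_\FS=\ddc\log(1+|t|^2)$, we have
$$\ddc u=e^{-u}\omega_\FS-i\partial u\wedge\dbar u,$$
where $e^{-u}$ is the exponential of $-u$. Both sides are integrable, and the identity holds on $\P^1$ in the sense of currents since $u=o(|\log|t||)$. For a constant $M>0$, define on $V\times\P^1$ the closed $(4,4)$-current
$$T:=M\omega_V^4+2Q\wedge\omega_\FS-\ddc(u\Gamma).$$
It is given by the integrable form
$$u\,\Xi+(2Q-e^{-u}\Gamma)\wedge\omega_\FS+\Big[M\omega_V^4+i\partial u\wedge\dbar u\wedge\Gamma-2\Re(i\partial u\wedge\dbar\Gamma)\Big].$$
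The first two terms are positive. We check that the bracket is positive for $M$ large.

This is clear where $\partial u=0$. At another point, put $\xi:=M^{-1/2}\partial u$ and consider the Hermitian form $\omega':=\omega_V+i\xi\wedge\overline\xi$ on the tangent space. The first two terms of the bracket have a sum at least equal to
$$M(\omega_V^4+i\xi\wedge\overline\xi\wedge\omega_V^3)\geq{M\over4}\,{\omega'}^4.$$
The $\omega'$-norm of the third term is at most $c\sqrt M$, with $c$ independent of the point and of $M$. The form ${\omega'}^4$ lies in the interior of the strongly positive cone, and its $\omega'$-distance to the boundary depends only on the dimension. So $T$ is positive for $M$ large.

Finally, $T\wedge i\,dt\wedge d\overline t\geq u\,\Xi\wedge i\,dt\wedge d\overline t$. By \eqref{eq_m}, $m(\lambda)\geq c\log\log|\lambda|$ for $\lambda$ large. \hfill$\square$

\begin{remark}
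By \cite[Lemma 2.3]{Vu}, a density current of the pair formed by $T$ and the current of integration on $V\times\{0\}$ would give a tangent current to $T$ along $V\times\{0\}$. So this pair has no density current on the compact manifold $V\times\P^1$ above, and Corollary \ref{cor_density} does not extend to all compact complex manifolds.
\end{remark}

\end{document}
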